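\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

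\title{\sc Nodal intersections for ARW against a surface:\\ a short proof of the limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maffucci and Rossi found the limiting law of the length of the curve along which an Arithmetic Random Wave on the three-dimensional torus vanishes on a fixed curved surface. It is Gaussian for generic surfaces, and non-Gaussian for static surfaces along well separated eigenvalues. We give a short proof of these theorems and of the accompanying variance asymptotics. An integration by parts turns the length into the integral of a square integrable function of the $2$-jet of the wave, so that a single application of Gebelein's inequality controls all the higher Wiener chaoses. No two-point Kac-Rice formula or singular set is needed. The two dominant chaoses are a linear and a quadratic form in one random $3\times3$ matrix, and the limit theorems follow from the classical Central Limit Theorem for this matrix.
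\end{abstract}

\section{Introduction}

The Laplace eigenspaces of $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ are described by the sets
\[
\cE=\cE_m:=\{\mu\in\mathbb Z^3:|\mu|^2=m\},\qquad N:=|\cE| ,
\]
the eigenvalue attached to $\cE_m$ being $4\pi^2m$. Throughout, $m$ is large and $m\not\equiv0,4,7\pmod 8$, and limits are taken as $m\to\infty$ under this restriction. We write $M:=4\pi^2m/3$, $u_\mu:=\mu/\sqrt m$ and $e(t):=e^{2\pi it}$.

\subsection{Arithmetic random waves and nodal intersections}

Let $(a_\mu)_{\mu\in\cE}$ be standard complex Gaussian variables, independent apart from the constraint $a_{-\mu}=\overline{a_\mu}$. The \textbf{arithmetic random wave} is the real Gaussian field
\[
F(x):=\frac1{\sqrt N}\sum_{\mu\in\cE}a_\mu\, e(\langle\mu,x\rangle),\qquad x\in\mathbb T^3 .
\]
Fix a smooth compact surface $\Sigma\subset\mathbb T^3$, possibly with boundary, whose Gauss-Kronecker curvature never vanishes. Let $A$ be its area and $n=n(\sigma)$ a unit normal, whose sign will play no role. The \textbf{nodal intersection length} is the one-dimensional Hausdorff measure
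\[
\cL:=h_1\big(F^{-1}(0)\cap\Sigma\big).
\]
The geometry of $\Sigma$ enters through
\[
\cI_k:=\iint_{\Sigma^2}\langle n(\sigma),n(\sigma')\rangle^k\,d\sigma d\sigma',
\qquad
T:=\int_\Sigma\big(nn^t-\tfrac13I\big)\,d\sigma .
\]
The matrix $T$ lies in the five-dimensional space $\Sym$ of traceless symmetric $3\times3$ matrices, which we equip with $\langle S,S'\rangle=\tr(SS')$ and the associated norm $|S|$. We have
\begin{equation}\label{basic}
|T|^2=\cI_2-\frac{A^2}3,\qquad
\int_{\mathcal S^2}(\theta^tS\theta)^2\,\frac{d\theta}{4\pi}=\frac2{15}|S|^2\quad(S\in\Sym).
\end{equation}

\subsubsection{Prior work}

Maffucci \cite{Maf} computed $\E[\cL]$, and showed that $\Var(\cL)$ has order $m/N$ when $3\cI_2>A^2$. Maffucci and Rossi \cite{MR} then obtained the limit theorems stated below. Their work follows that of Rossi and Wigman \cite{RW} on curves in $\mathbb T^2$, and that of Benatar and Maffucci \cite{BM} and Cammarota \cite{Cam} on the nodal area in $\mathbb T^3$.

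\subsection{Statement of the main results}

The three results of this section are \cite[Theorem 1.4]{MR}, \cite[Theorems 1.8 and 1.9]{MR} and \cite[Corollary 1.12]{MR}. Our contribution is their proof.

\begin{theorem}\label{th1}
If $3\cI_2>A^2$, then
\[
\Var(\cL)\sim\frac{\pi^2}{60}\,\frac mN\,(3\cI_2-A^2),\qquad
\frac{\cL-\E[\cL]}{\sqrt{\Var(\cL)}}\overset d\longrightarrow\mathcal N(0,1).
\]
\end{theorem}

In \cite{MR}, $\Sigma$ is called \textbf{static} if the mean square of $\theta\mapsto\int_\Sigma\langle\theta,n\rangle^2d\sigma$ equals $A^2/9$ under every probability measure on $\mathcal S^2$ that is invariant under signed permutations. This function is $A/3+\theta^tT\theta$, and its mean square under the uniform measure is $A^2/9+2|T|^2/15$. Hence $\Sigma$ is static exactly when $T=0$, that is, when $3\cI_2=A^2$.

\begin{definition}
Let $\cC(\ell)$ be the set of $\ell$-tuples in $\cE^\ell$ with sum zero, and put
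\[
\fS_\ell:=\frac1{N^\ell}\sum_{\cE^\ell\setminus\cC(\ell)}\frac1{|\mu_1+\dots+\mu_\ell|^2}.
\]
A sequence of eigenvalues is \textbf{well separated} if $\fS_2+\fS_4+\fS_6=o(N^{-2})$ along it.
\end{definition}

Let $G$ be a standard Gaussian vector in $\Sym$, and define the quadratic form
\[
Q(S):=3\int_\Sigma(n^tSn)^2\,d\sigma+\frac{2A}3|S|^2,\qquad S\in\Sym .
\]

\begin{theorem}\label{th2}
If $\Sigma$ is static, then along any well separated sequence
\[
\Var(\cL)\sim\frac{\pi^2}{9600}\,\frac m{N^2}\,(81\cI_4+35A^2),\qquad
\frac{\cL-\E[\cL]}{\sqrt{\Var(\cL)}}\overset d\longrightarrow\mathcal M:=\frac{\E[Q(G)]-Q(G)}{\sqrt{\Var(Q(G))}} .
\]
\end{theorem}

In \cite{MR} the variable $\mathcal M$ is given by a table of coefficients; Remark \ref{table} matches the two descriptions.

\begin{corollary}\label{cor}
Let $\Sigma$ be a round sphere and $\cA$ the area of $F^{-1}(0)$. Then $\Corr(\cL,\cA)\to1$ along any well separated sequence.
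\end{corollary}

\begin{remark}[On boundaries and well separated sequences]\label{scope}
For $v\in\mathbb Z^3\setminus\{0\}$ let
\[
\Delta(v):=\sup_{\|g\|_{C^1(\Sigma)}\le1}\Big|\int_\Sigma g(\sigma)\,e(\langle v,\sigma\rangle)\,d\sigma\Big| .
\]
The hypothesis on $\fS_\ell$ is brought into play, here as in \cite{MR}, by the stationary phase bound
\begin{equation}\label{decay}
\Delta(v)\ll|v|^{-1}.
\end{equation}
In \cite{MR} this decay is used for every $\Sigma$, with a reference to \cite[Proposition 5.4]{Maf}. Granted the same input, our direct argument proves Theorem \ref{th2} for every $\Sigma$.

The classical form of \eqref{decay}, however, concerns amplitudes that vanish near $\partial\Sigma$. We prove \eqref{decay} for positive curvature, with or without boundary, which includes all closed surfaces. For a negatively curved surface with boundary we obtain it only up to a logarithm. This loss does not affect Theorem \ref{th1}, but it matters for Theorem \ref{th2}. We settle that remaining case in Appendix \ref{appB} by a different argument: the zero-free half-plane of the recent preprint \cite{OAI} implies that well separated sequences do not exist at all, contrary to \cite[Assumption 1.7]{MR}. The preprint is used nowhere else, and the estimate \eqref{static} behind Theorem \ref{th2} holds without any separation hypothesis.
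\end{remark}

\section{Outline of the paper}

\subsection{On the proofs of the main results}

Like \cite{MR}, we expand $\cL$ into Wiener chaoses, a method that goes back in this context to \cite{KL,MPRW}. In \cite{Maf,MR} the higher chaoses are discarded by computing the variance twice: once for the dominant chaos, and once for $\cL$ itself through the Kac-Rice formula. The latter computation requires a Taylor expansion of the two-point function, a separate treatment of a singular set and, in the static case, seventeen moment asymptotics.

We bound the higher chaoses directly (Proposition \ref{tail}). The obstacle to doing so is that the density $\delta_0(F)|\nabla_\Sigma F|$ of $\cL$ is not square integrable. The closed Kac-Rice formula of Angst and Poly \cite{AP} (see \cite{Jub} for manifolds) replaces it by a density that is, and then the inequality of Gebelein and Arcones \cite{Geb,Arc} applies to \emph{every} pair of points, however strongly correlated. Both tools are known, and the simplification comes from combining them. For other ways of bounding the chaoses of nodal volumes see \cite{Gass,ST}.

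We also compute the second and fourth chaoses without coordinates (Proposition \ref{low}). They are expressed through the traceless part of a matrix whose entries already appear in \cite{Cam,MR}.

Section \ref{secmain} deduces the theorems from the two propositions, which are proved in Sections \ref{sectail} and \ref{seclow}. Implied constants may depend on $\Sigma$, on $\epsilon>0$ and on the order of a chaos, but not on $m$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb P)$.

\subsection{The arithmetic input}

We quote four facts on lattice points, which \cite{MR} also relies on. Let $\cX(4)$ be the set of quadruples in $\cC(4)$ that do not split into two antipodal pairs.
\begin{itemize}
\item[(A1)] $N=m^{1/2+o(1)}$ (Gauss, Siegel; see \cite[\S2.1]{BM}).
\item[(A2)] The measures $\nu_m:=N^{-1}\sum_{\mu}\delta_{u_\mu}$ converge weakly to the uniform probability measure on $\mathcal S^2$ (Duke, Golubeva-Fomenko; see \cite{Duke} and \cite[\S2.2]{BM}).
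\item[(A3)] Any plane contains $O(N^\epsilon)$ points of $\cE$ (see \cite[\S2.1]{BM}).
\item[(A4)] $|\cX(4)|\ll N^{7/4+\epsilon}$ and $|\cC(6)|\ll N^{11/3+\epsilon}$ \cite[Theorems 1.6 and 1.7]{BM}.
\end{itemize}
Theorem \ref{th1} does not need (A4). The error terms will involve
\[
\fD_\ell:=\frac1{N^\ell}\sum_{\cE^\ell\setminus\cC(\ell)}\Delta(\mu_1+\dots+\mu_\ell)^2 ,
\]
which we estimate by the following lemma, proved in Appendix \ref{appA}.

\begin{lemma}\label{osc}
We have $\Delta(v)\ll|v|^{-1}\log(2|v|)$. If the curvature is positive, in particular if $\partial\Sigma=\emptyset$, then \eqref{decay} holds.
\end{lemma}

\subsection{Chaos expansion}

Denote by $Y[q]$ the projection of $Y\in L^2(\mathbb P)$ onto the $q$-th Wiener chaos of $(a_\mu)$; see \cite{Jan} for background.

\begin{proposition}\label{tail}
We have $\cL\in L^2(\mathbb P)$ and $\cL[j]=0$ for odd $j$. For every even $q\ge2$,
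\[
\sum_{j\ge q}\|\cL[j]\|^2\ll1+m\Big(\frac{|\cC(q)|}{N^q}+\fD_q\Big).
\]
\end{proposition}

Set $\xi_\mu:=|a_\mu|^2-1$. These variables are centred, have variance one, and are i.i.d.\ apart from $\xi_{-\mu}=\xi_\mu$. Define
\[
B:=\frac3N\sum_{\mu\in\cE}\xi_\mu\big(u_\mu u_\mu^t-\tfrac13I\big)\in\Sym .
\]

\begin{proposition}\label{low}
We have $\E[\cL]=A\sqrt M/2$ and
\[
\Big\|\cL[2]+\frac{\sqrt M}8\langle B,T\rangle\Big\|^2\ll m\,\fD_2 .
\]
If $T=0$, then also
\[
\Big\|\cL[4]+\frac{\sqrt M}{128}\big(Q(B)-\E[Q(B)]\big)\Big\|^2\ll m\Big(\fD_4+\frac{|\cX(4)|+N}{N^4}\Big).
\]
\end{proposition}

\section{Proofs of the main results}\label{secmain}

\begin{lemma}\label{clt}
The matrix $G_m:=\sqrt{5N/12}\,B$ converges to $G$ in distribution and with all its moments.
\end{lemma}

\begin{proof}
For $S\in\Sym$, the variable $\langle G_m,S\rangle$ is a linear combination of $N/2$ independent copies of $\xi_\mu$ with coefficients $O(N^{-1/2})$. Its variance is $\frac{15}2\int(\theta^tS\theta)^2\,\nu_m(d\theta)$, which tends to $|S|^2$ by (A2) and \eqref{basic}. Lyapunov's theorem gives the convergence in distribution, and Rosenthal's inequality bounds each moment uniformly in $m$.
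\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\begin{proof}[Proof assuming Propositions \ref{tail} and \ref{low}]
Let $c_\ell(v)$ count the $\ell$-tuples in $\cE^\ell$ with sum $v$. If $\mu+\mu'=v\ne0$, then $\mu$ lies on the plane $2\langle\mu,v\rangle=|v|^2$, so $c_2(v)\ll N^\epsilon$ by (A3). By Cauchy-Schwarz, for every $v$,
\[
c_4(v)\le\sum_wc_2(w)^2=|\cC(4)|\ll N^{2+\epsilon}.
\]
By Lemma \ref{osc} and (A1), $\Delta(v)^2\ll N^\epsilon|v|^{-2}$ for $0<|v|\le4\sqrt m$. Splitting at $|v|=R:=N^{2/3}$ gives, for $\ell=2,4$,
\[
\fD_\ell\ll N^\epsilon\Big(\frac1{N^2}\sum_{0<|v|\le R}\frac1{|v|^2}+\frac1{R^2}\Big)\ll N^{-4/3+\epsilon}.
\]
Proposition \ref{tail} with $q=4$ and Proposition \ref{low} now yield
\[
\Big\|\cL-\E[\cL]+\sqrt{\frac{3M}{80N}}\,\langle G_m,T\rangle\Big\|^2\ll1+mN^{-4/3+\epsilon}=o\Big(\frac mN\Big).
\]
As $T\neq0$, Lemma \ref{clt} gives the Gaussian limit, together with
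\[
\Var(\cL)\sim\frac{3M}{80N}|T|^2=\frac{\pi^2}{60}\frac mN(3\cI_2-A^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\begin{proof}[Proof assuming Propositions \ref{tail} and \ref{low}]
Since $T=0$, Proposition \ref{tail} with $q=6$, Proposition \ref{low} and (A4) give
\begin{equation}\label{static}
\Big\|\cL-\E[\cL]+\frac{3\sqrt M}{160N}\big(Q(G_m)-\E[Q(G_m)]\big)\Big\|^2
\ll1+m\big(N^{-9/4+\epsilon}+\fD_2+\fD_4+\fD_6\big).
\end{equation}
Suppose that \eqref{decay} holds; otherwise see Appendix \ref{appB}. Then $\fD_\ell\ll\fS_\ell$. Moreover $1\ll m\fS_2$, because $|\mu+\mu'|^2\le4m$. Along a well separated sequence the right-hand side of \eqref{static} is therefore $o(m/N^2)$.

It remains to compute $\Var(Q(G))$. Put $\tau_\sigma:=nn^t-\frac13I$, so that $\langle\tau_\sigma,\tau_{\sigma'}\rangle=\langle n(\sigma),n(\sigma')\rangle^2-\frac13$ and $|\tau_\sigma|^2=\frac23$. The form $Q$ is represented on $\Sym$ by the operator $K=3\int_\Sigma\tau_\sigma\otimes\tau_\sigma\,d\sigma+\frac{2A}3\mathrm{Id}$. Using $\cI_2=A^2/3$,
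\[
\Var(Q(G))=2\tr K^2=2\Big((9\cI_4-A^2)+\frac{8A^2}3+\frac{20A^2}9\Big)=\frac29(81\cI_4+35A^2)>0 .
\]
Both assertions follow from \eqref{static} and Lemma \ref{clt}, since $\big(\frac3{160}\big)^2\cdot\frac{4\pi^2}3\cdot\frac29=\frac{\pi^2}{9600}$.
\end{proof}

\begin{remark}\label{table}
In a suitable orthonormal basis of $\Sym$ we have $n^tGn=\sum_aX_af_a$, with i.i.d.\ standard Gaussian $X_a$ and
\[
(f_{12},f_{13},f_{22},f_{23},f_{33})=\Big(\frac{n_3^2-n_1^2}{\sqrt2},\ \frac{3n_2^2-1}{\sqrt6},\ \sqrt2\,n_2n_3,\ \sqrt2\,n_1n_3,\ \sqrt2\,n_1n_2\Big).
\]
In $\frac25(\E[Q(G)]-Q(G))$, the coefficient of $X_a^2-1$ is $-\frac65\int_\Sigma f_a^2-\frac{4A}{15}$, and that of $X_aX_b$, for an unordered pair $a\ne b$, is $-\frac{12}5\int_\Sigma f_af_b$. These are the coefficients tabulated in \cite{MR}, once the static relations $\int_\Sigma n_in_j=\frac A3\delta_{ij}$ are inserted there. The same relations annihilate the coefficients involving the sixth variable $X_{11}$ of \cite{MR}.
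\end{remark}

\section{Higher chaotic components: proof of Proposition \ref{tail}}\label{sectail}

\subsection{A square integrable density}

Let $P=I-nn^t$ be the projection onto the tangent plane of $\Sigma$, and set
\[
J:=\Big(F,\frac{\nabla F}{\sqrt M},\frac{\nabla^2F}M\Big),\qquad
Z:=\frac{P\nabla F}{\sqrt M},\qquad
\eta:=\sqrt{F^2+|Z|^2},\qquad V:=\frac Z\eta .
\]
The entries of $J$ are Gaussian with bounded variances. The symmetries of $\cE$ give $\sum_\mu u_\mu u_\mu^t=\frac N3I$, so at each $\sigma$ the pair $(F,Z)$ is a standard Gaussian vector in the three-dimensional space $\mathbb R\times T_\sigma\Sigma$.

By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, a $C^1$ random map from a $d$-dimensional domain to $\mathbb R^{d+1}$ with bounded one-point densities a.s.\ has no zero. Thus $0$ is a.s.\ a regular value of both $F|_\Sigma$ and $F|_{\partial\Sigma}$. In particular $V$ is a smooth tangent field, and $|V|\le1$.

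For fixed $\sigma$ and $m$, the surface divergence $\dv V(\sigma)$ is a function of $J(\sigma)$. The tangential derivatives of $F$ and $Z$ are $O(\sqrt M|J|)$, whence $|\dv V|\ll\sqrt M|J|/\eta$. Since $\eta$ is the norm of a standard Gaussian vector in dimension three, $\E[\eta^{-5/2}]<\infty$. H\"older's inequality gives, uniformly in $\sigma$,
\begin{equation}\label{L2}
\|\dv V(\sigma)\|^2\ll M\,\E[|J|^{10}]^{1/5}\,\E[\eta^{-5/2}]^{4/5}\ll m .
\end{equation}

Let $s_\varepsilon(t):=\max(-1,\min(1,t/\varepsilon))$, and let $\mathbf n$ be the outer conormal of $\partial\Sigma$. As $\langle\nabla F,V\rangle=\sqrt M|Z|^2/\eta$, the divergence theorem gives
\begin{equation}\label{eps}
\cL^\varepsilon:=\frac{\sqrt M}{2\varepsilon}\int_\Sigma\mathbf 1_{\{|F|\le\varepsilon\}}\frac{|Z|^2}\eta\,d\sigma
=-\frac12\int_\Sigma s_\varepsilon(F)\dv V\,d\sigma+\frac12\int_{\partial\Sigma}s_\varepsilon(F)\langle V,\mathbf n\rangle\,dh_1 .
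\end{equation}
By the co-area formula, $\cL^\varepsilon$ is the average over $|t|\le\varepsilon$ of $\int_{\Sigma\cap\{F=t\}}|V|\,dh_1$. Since $0$ is a regular value and $|V|=1$ on the nodal curve, $\cL^\varepsilon\to\cL$ a.s.\ as $\varepsilon\to0$. The right-hand side of \eqref{eps} converges in $L^2(\mathbb P)$, by \eqref{L2} and dominated convergence. Hence $\cL^\varepsilon\to\cL$ in $L^2(\mathbb P)$, and
\begin{equation}\label{closed}
\cL=\int_\Sigma\Phi_\sigma\,d\sigma+Y_\partial,\qquad
\Phi_\sigma:=-\tfrac12\sgn(F(\sigma))\dv V(\sigma),\qquad |Y_\partial|\le\tfrac12h_1(\partial\Sigma).
\end{equation}
The odd chaoses of $\cL$ vanish because $\cL$ is unchanged by $(a_\mu)\mapsto(-a_\mu)$.

\subsection{Gebelein's inequality}

Let $\mathcal H_\sigma$ be the Gaussian space spanned by the entries of $J(\sigma)$. Let $\rho=\rho(\sigma,\sigma')\le1$ be the largest correlation between an element of $\mathcal H_\sigma$ and one of $\mathcal H_{\sigma'}$, that is, the norm of the orthogonal projection from the first space to the second.

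Since $\Phi_\sigma$ is a function of $J(\sigma)$, the variable $\Phi_\sigma[j]$ lies in the $j$-th chaos over $\mathcal H_\sigma$, which is the $j$-th symmetric tensor power of $\mathcal H_\sigma$. The $j$-th tensor power of the projection has norm $\rho^j$, so
\[
\big|\E\big[\Phi_\sigma[j]\,\Phi_{\sigma'}[j]\big]\big|\le\rho^j\,\|\Phi_\sigma[j]\|\,\|\Phi_{\sigma'}[j]\| .
\]
Sum over $j\ge q$ using Cauchy-Schwarz, and integrate. By \eqref{L2} and \eqref{closed},
\begin{equation}\label{rho}
\sum_{j\ge q}\|\cL[j]\|^2\ll1+m\iint_{\Sigma^2}\rho^q\,d\sigma d\sigma' .
\end{equation}

Every element of $\mathcal H_\sigma$ has the form $N^{-1/2}\sum_\mu f(u_\mu)a_\mu e(\langle\mu,\sigma\rangle)$, where $f$ is a complex polynomial of degree at most two. Its variance is $\int|f|^2d\nu_m$. These polynomials form a finite-dimensional space, so by (A2) this variance is $\gg\int_{\mathcal S^2}|f|^2$, uniformly in $f$, once $m$ is large. Consequently, if $f,f'$ correspond to elements of unit variance, then on $\mathcal S^2$ the product $f\overline{f'}$ is a combination, with bounded coefficients, of the monomials $w$ of degree at most four. The covariance of the two elements is the same combination of the functions
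\[
r_w:=\frac1N\sum_{\mu\in\cE}w(u_\mu)\,e(\langle\mu,\sigma-\sigma'\rangle),
\]
and so $\rho\ll\sum_w|r_w|$. For even $q$, expand $|r_w|^q=r_w^{q/2}\,\overline{r_w}^{\,q/2}$ and use $\cE=-\cE$ and $|w|\le1$:
\[
\iint_{\Sigma^2}|r_w|^q\,d\sigma d\sigma'\le\frac1{N^q}\sum_{\cE^q}\Big|\int_\Sigma e(\langle\mu_1+\dots+\mu_q,\sigma\rangle)\,d\sigma\Big|^2\le A^2\frac{|\cC(q)|}{N^q}+\fD_q .
\]
Inserting this into \eqref{rho} proves Proposition \ref{tail}.\qed

\section{Second and fourth chaotic components: proof of Proposition \ref{low}}\label{seclow}

\subsection{Preliminaries}

For Gaussian variables $Y_1,\dots,Y_q$, the Wick product $\wick{Y_1\cdots Y_q}$ is the projection of $Y_1\cdots Y_q$ onto the $q$-th chaos; it is symmetric and multilinear. For a standard Gaussian vector $X$, the $\wick{X^\alpha}$ are the Hermite polynomials, with generating function $e^{\langle x,X\rangle-|x|^2/2}$. Hence the $q$-th chaos of a square integrable $f(X)$ is $\wick{p(X)}$, where $p$ is the Taylor term of degree $q$ of $x\mapsto\E[f(X)e^{\langle x,X\rangle-|x|^2/2}]$.

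Apply this to $X=(F,Z)$ and to the integrand $\frac1{2\varepsilon}\mathbf 1_{\{|F|\le\varepsilon\}}|Z|^2/\eta$ of \eqref{eps}. As $\varepsilon\to0$, the Taylor coefficients converge to those of
\begin{align}
(t,z)\mapsto\frac{e^{-(t^2+|z|^2)/2}}{\sqrt{2\pi}}\,\E\big[|Z|e^{\langle z,Z\rangle}\big]
&=\frac{e^{-(t^2+|z|^2)/2}}2\Big(1+\frac34|z|^2+\frac{15}{64}|z|^4+\cdots\Big)\notag\\
&=\frac{e^{-t^2/2}}2\Big(1+\frac{|z|^2}4-\frac{|z|^4}{64}+\cdots\Big).\label{gen}
\end{align}
Here we used polar coordinates, with $\E|Z|=\sqrt{\pi/2}$, $\E|Z|^3=3\E|Z|$ and $\E|Z|^5=15\E|Z|$. Since $\cL^\varepsilon\to\cL$ in $L^2(\mathbb P)$, we obtain $\cL[q]=\sqrt M\int_\Sigma\wick{p_q(F,Z)}\,d\sigma$, where
\[
p_0=\frac12,\qquad p_2=\frac{|z|^2-2t^2}8,\qquad p_4=\frac{8t^4-8t^2|z|^2-|z|^4}{128}.
\]
The case $q=0$ gives the mean.

Now $(F,Z)=N^{-1/2}\sum_\mu a_\mu e(\langle\mu,\sigma\rangle)\,y_\mu$, with $y_\mu=y_\mu(\sigma):=(1,i\sqrt3\,Pu_\mu)$. Let $\tilde p_q$ be the symmetric complex multilinear form associated with $p_q$. Then
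\begin{equation}\label{expand}
\cL[q]=\frac{\sqrt M}{N^{q/2}}\sum_{\cE^q}\wick{a_{\mu_1}\cdots a_{\mu_q}}\int_\Sigma\tilde p_q(y_{\mu_1},\dots,y_{\mu_q})\,e(\langle\mu_1+\dots+\mu_q,\sigma\rangle)\,d\sigma .
\end{equation}
The amplitudes are bounded in $C^1(\Sigma)$. Since the $a_\mu$ are orthonormal, any coefficients $c$ on $\cE^q$ satisfy $\|\sum c\,\wick{a_{\mu_1}\cdots a_{\mu_q}}\|^2\le q!\sum|c|^2$. The tuples outside $\cC(q)$ therefore contribute $O(m\fD_q)$ to \eqref{expand} in mean square, and for $q=4$ those in $\cX(4)$ contribute $O(m|\cX(4)|/N^4)$.

Only tuples made of antipodal pairs are left. They will be summed by means of the identity
\begin{equation}\label{matrix}
\frac1N\sum_{\mu\in\cE}\xi_\mu\,y_\mu y_{-\mu}^t=\begin{pmatrix}s&0\\0&b\end{pmatrix},\qquad
s:=\frac1N\sum_{\mu\in\cE}\xi_\mu,\quad b:=P(B+sI)P ,
\end{equation}
in which the off-diagonal blocks vanish because their summands are odd in $\mu$. With $\beta:=n^tBn$, we have
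\begin{equation}\label{traces}
\tr b=2s-\beta,\qquad \tr b^2=2s^2-2s\beta+\beta^2+|B|^2-2|Bn|^2,\qquad \int_\Sigma\beta\,d\sigma=\langle B,T\rangle .
\end{equation}

\subsection{The second chaos}

Since $\wick{a_\mu a_{-\mu}}=\xi_\mu$, the antipodal pairs contribute
\[
\frac{\sqrt M}8\int_\Sigma(\tr b-2s)\,d\sigma=-\frac{\sqrt M}8\langle B,T\rangle
\]
to \eqref{expand}, as claimed.

\subsection{The fourth chaos}

If $\mu'\ne\pm\mu$, then $\wick{a_\mu a_{-\mu}a_{\mu'}a_{-\mu'}}=\xi_\mu\xi_{\mu'}$, and there are three ways of pairing four indices. So the remaining quadruples contribute $\sqrt M\int_\Sigma(\Psi-\E[\Psi])\,d\sigma$, where
\[
\Psi:=\frac3{N^2}\sum_{\mu,\mu'\in\cE}\xi_\mu\xi_{\mu'}\,\tilde p_4(y_\mu,y_{-\mu},y_{\mu'},y_{-\mu'}),
\]
up to a correction from the terms $\mu'=\pm\mu$. The correction is $\sqrt M/N^2$ times a sum of $N/2$ independent centred variables of bounded variance, so its mean square is $O(m/N^3)$.

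By \eqref{matrix}, $\Psi$ is obtained from $p_4$ by summing over the three pairings, as in Wick's formula:
\begin{equation}\label{rule}
t^4\mapsto3s^2,\qquad t^2|z|^2\mapsto s\tr b,\qquad |z|^4\mapsto(\tr b)^2+2\tr b^2 .
\end{equation}
Substituting \eqref{traces},
\[
128\,\Psi=24s^2-8s\tr b-(\tr b)^2-2\tr b^2=16s\beta-3\beta^2-2|B|^2+4|Bn|^2 .
\]
If $T=0$, then $\int_\Sigma\beta\,d\sigma=0$ and $\int_\Sigma|Bn|^2d\sigma=\frac A3|B|^2$. Hence $128\int_\Sigma\Psi\,d\sigma=-Q(B)$, which proves Proposition \ref{low}.\qed

\subsection{Proof of Corollary \ref{cor}}

Repeat Sections \ref{sectail} and \ref{seclow} with $\mathbb T^3$ in place of $\Sigma$ and $P=I$. There is no boundary term. The amplitudes are constant, so tuples with non-zero sum contribute nothing. As $Z$ is now three-dimensional, $\E|Z|=2\sqrt{2/\pi}$, $\E|Z|^3=4\E|Z|$ and $\E|Z|^5=24\E|Z|$, and \eqref{gen} becomes
\[
\frac2\pi e^{-t^2/2}\Big(1+\frac{|z|^2}6-\frac{|z|^4}{120}+\cdots\Big).
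\]
Moreover $\tr b=3s$ and $\tr b^2=3s^2+|B|^2$. Thus $\cA[2]=0$, and \eqref{rule} gives $\Psi=-|B|^2/(30\pi)$. With (A4) we recover the reduction of \cite{Cam}:
\[
\Big\|\cA-\E[\cA]+\frac{2\sqrt M}{25\pi N}\big(|G_m|^2-\E|G_m|^2\big)\Big\|^2=o\Big(\frac m{N^2}\Big).
\]
A round sphere is static and satisfies \eqref{decay}, and for it $Q(S)=\frac{16A}{15}|S|^2$ by \eqref{basic}. By \eqref{static}, both $\cL-\E[\cL]$ and $\cA-\E[\cA]$ are then negative multiples of $|G_m|^2-\E|G_m|^2$, up to errors that are relatively negligible in $L^2(\mathbb P)$. Their correlation tends to $1$.\qed

\appendix

\section{Proof of Lemma \ref{osc}}\label{appA}

This is the usual stationary phase argument, with the boundary terms kept. Extend $\Sigma$ slightly beyond its boundary. Near a point $p\in\Sigma$, take a parametrisation $\gamma$ with $\gamma(0)=p$ in which $\Sigma$ is a disc or a half-disc. For a unit vector $\omega$, the phase $\phi=\langle\omega,\gamma\rangle$ is critical at $0$ only if $\omega=\pm n(p)$. Its Hessian there is then, up to sign, the second fundamental form, which is non-degenerate.

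By the implicit function theorem and compactness of $\mathcal S^2$, there is a smaller disc or half-disc $U$ such that every $\omega$ satisfies one of the following, with uniform constants:
\begin{itemize}
\item[(i)] $|\nabla\phi|\gg1$ on $U$;
\item[(ii)] $\phi$ has a critical point $x_0$ with $|\nabla\phi(x)|\gg|x-x_0|$ on $U$, and on the convex hull of $U\cup\{x_0\}$ the Hessian of $\phi$ stays close to the above form.
\end{itemize}
By a partition of unity it suffices to bound $\int_Uge^{i\lambda\phi}dx$, where $\lambda=2\pi|v|$ and $\|g\|_{C^1}\ll1$. Integrating by parts along $\nabla\phi/|\nabla\phi|^2$ over a region $U'\subset U$ gives
\[
\int_{U'}ge^{i\lambda\phi}dx\ll\frac1\lambda\Big(\int_{U'}\frac{dx}{|\nabla\phi|^2}+\int_{\partial U'}\frac{dh_1}{|\nabla\phi|}\Big).
\]
In case (i), take $U'=U$ to get $O(1/\lambda)$. In case (ii), remove from $U$ the disc $|x-x_0|<\lambda^{-1/2}$, of area $O(1/\lambda)$, to get $O(\lambda^{-1}\log\lambda)$.

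If the curvature is positive, the Hessian in case (ii) is definite, and we use polar coordinates $(r,\vartheta)$ centred at $x_0$ instead. Then $\partial_r\phi=r\,h(r,\vartheta)$ with $|h|\gg1$ and $|\partial_rh|\ll1$. Each ray meets the convex set $U$ in an interval, over which
\[
\int ge^{i\lambda\phi}\,r\,dr=\frac1{i\lambda}\int\frac gh\,\partial_r\big(e^{i\lambda\phi}\big)\,dr\ll\frac1\lambda
\]
by one integration by parts. This gives \eqref{decay}.

Finally, a closed connected surface of non-vanishing curvature covers the projective plane through its Gauss map. Its Euler characteristic is therefore positive, and by Gauss-Bonnet so is its curvature.\qed

\section{Well separated sequences}\label{appB}

Here we complete the proof of Theorem \ref{th2} for surfaces for which \eqref{decay} is not available. It was already observed by Rudnick that $N^2\fS_2$ is unbounded (see ``Future directions'' in \cite{MR}). We show that it tends to infinity, using \cite[Theorem 1.1]{OAI}: \emph{no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$.}

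\begin{proposition}\label{empty}
We have $N^2\fS_2\gg(N^2/m)\log N$. By the theorem just quoted, it follows that $N^2\fS_2\gg\log m/(\log\log m)^4$, so that no sequence is well separated.
\end{proposition}

\begin{proof}
The first bound is the classical packing estimate for the Riesz $2$-energy. For $1\le j\le N/2$, cut the sphere of radius $\sqrt m$ into at most $j$ cells of diameter $O(\sqrt{m/j})$. By Cauchy-Schwarz, at least $N^2/j-N\ge N^2/(2j)$ ordered pairs of distinct points of $\cE$ share a cell. So the number $\Pi(t)$ of such pairs at distance at most $t$ is $\gg N^2t^2/m$ for $C\sqrt{m/N}\le t\le\sqrt m$, with $C$ an absolute constant. Therefore
\[
N^2\fS_2=\sum_{\mu\ne\mu'}\frac1{|\mu-\mu'|^2}=2\int_0^\infty\Pi(t)\,\frac{dt}{t^3}\gg\frac{N^2}m\log N .
\]

By Gauss's three-squares theorem and Dirichlet's class number formula, $\cE$ has $\gg\sqrt m\,L(1,\chi)$ primitive points, where $\chi$ is the Kronecker symbol of discriminant $-m$ (if $m\equiv3\bmod8$) or $-4m$ (otherwise). Let $\chi^*$, of conductor at most $4m$, be the primitive character inducing $\chi$. Littlewood's approximation, in the form \cite[Lemma 2.1]{GS} with $s=1$ and $\sigma_0=7/8$, states that in the absence of zeros in $\operatorname{Re}s>7/8$, for large $y$,
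\[
\log L(1,\chi^*)=\sum_{2\le k\le y}\frac{\Lambda(k)\chi^*(k)}{k\log k}+O\big(y^{-1/8}(\log y)^2\log m\big).
\]
Taking $y=(\log m)^{16}$ and using Mertens' theorem gives $L(1,\chi^*)\gg1/\log\log m$. The Euler factors at the primes dividing $2m$ cost at most one more such factor. Hence $N\gg\sqrt m/(\log\log m)^2$, and the second bound follows from the first.
\end{proof}

\begin{thebibliography}{MPRW16}

\bibitem[AP18]{AP} J. Angst and G. Poly. On the absolute continuity of random nodal volumes. arXiv:1811.04795, 2018.

\bibitem[Arc94]{Arc} M. A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.}, 22(4):2242--2274, 1994.

\bibitem[AW09]{AW} J.-M. Aza\"{\i}s and M. Wschebor. \emph{Level sets and extrema of random processes and fields}. Wiley, 2009.

\bibitem[BM19]{BM} J. Benatar and R. W. Maffucci. Random waves on $\mathbb T^3$: nodal area variance and lattice point correlations. \emph{Int. Math. Res. Not.}, (10):3032--3075, 2019.

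\bibitem[Cam19]{Cam} V. Cammarota. Nodal area distribution for arithmetic random waves. \emph{Trans. Amer. Math. Soc.}, 372(5):3539--3564, 2019.

\bibitem[Duk88]{Duke} W. Duke. Hyperbolic distribution problems and half-integral weight Maass forms. \emph{Invent. Math.}, 92:73--90, 1988.

\bibitem[Gas25]{Gass} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356, 2025.

\bibitem[Geb41]{Geb} H. Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.}, 21:364--379, 1941.

\bibitem[GS03]{GS} A. Granville and K. Soundararajan. The distribution of values of $L(1,\chi_d)$. \emph{Geom. Funct. Anal.}, 13:992--1028, 2003.

\bibitem[Jan97]{Jan} S. Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

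\bibitem[Jub19]{Jub} B. Jubin. Closed Kac-Rice type formulas on Riemannian manifolds. Preprint, 2019.

\bibitem[KL01]{KL} M. F. Kratz and J. R. Le\'on. Central limit theorems for level functionals of stationary Gaussian processes and fields. \emph{J. Theoret. Probab.}, 14(3):639--672, 2001.

\bibitem[Maf19]{Maf} R. W. Maffucci. Nodal intersections for arithmetic random waves against a surface. \emph{Ann. Henri Poincar\'e}, 20(11):3651--3691, 2019.

\bibitem[MPRW16]{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman. Non-universality of nodal length distribution for arithmetic random waves. \emph{Geom. Funct. Anal.}, 26(3):926--960, 2016.

\bibitem[MR21]{MR} R. W. Maffucci and M. Rossi. Asymptotic distribution of nodal intersections for ARW against a surface. arXiv:2110.08218, 2021.

\bibitem[Ope26]{OAI} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, \texttt{github.com/openai/math}, September 2026.

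\bibitem[RW18]{RW} M. Rossi and I. Wigman. Asymptotic distribution of nodal intersections for arithmetic random waves. \emph{Nonlinearity}, 31(10):4472--4516, 2018.

\bibitem[ST25]{ST} M. Stecconi and A. P. Todino. New chaos decomposition of Gaussian nodal volumes. arXiv:2505.22350, 2025.

\end{thebibliography}
\end{document}
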